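\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\P{\mathsf P}
\def\E{\mathsf E}
\def\eps{\varepsilon}
\def\bu{\mathbf u}
\def\1{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the exact probability of microscopic nonuniqueness for the vacant set of Wiener sausages and Brownian interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the vacant set of finitely many Wiener sausages, or of Brownian interlacements, in $\R^d$, $d\geq3$, has at least two connected components in a ball of radius $\eps$. Mu and Sapozhnikov bounded it by $C\log^m(1/\eps)\,\eps^{d+1}$. We prove that the true exponent is $d+2$: the probability is at most $C(d)\eps^{d+2}$, and it is asymptotic to an explicit positive multiple of $\eps^{d+2}$. We also find the exact order of the probability that $K\leq d+1$ Brownian motions visit all $\eps$-hemiballs of the unit ball and avoid the ball of radius $1-\eps$. Here the logarithm is really present, with the power $d+1-\max(K,2)$.
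\end{abstract}

\section{Introduction}

This paper is about the small-scale connectivity of the set left vacant by Wiener sausages in $\R^d$, $d\geq3$. The question comes from percolation. Brownian interlacements, constructed by Sznitman \cite{Sz}, is a Poisson ensemble of doubly infinite Wiener sausages, and Li \cite{Li} showed that its vacant set has a percolation phase transition. Mu and Sapozhnikov \cite{MS} proved that this vacant set has at most one infinite component. A difficulty with no analogue on a lattice is that a bounded region may meet very many thin components. They overcome it with a quantitative uniqueness theorem in microscopic balls, which we recall first.

\smallskip

Let $\mathcal R$ be the union of the ranges of independent Brownian motions $W^{(1)},\ldots,W^{(K)}$, and let
\[
\mathcal V_K=\{x\in\R^d:\dist(x,\mathcal R)>1\}
\]
be the vacant set of their sausages. Denote by $\mathcal N_\eps(x)$ the event that $\mathcal V_K\cap B(x,\eps)$ has at least two connected components, and put $\mathcal N_\eps=\mathcal N_\eps(0)$. For starting points on $\partial B(0,2)$, \cite[Theorem 3.1]{MS} states that
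\begin{equation}\label{intro:old}
\P[\mathcal N_\eps]\leq C\log^m(\tfrac1\eps)\,\eps^{d+1}
\end{equation}
for some $C=C(d)$ and $m=m(d)$, with a product bound for several separated balls. It is deduced from the same bound for a larger event, in which the Brownian motions come close to the unit sphere in every hemisphere without penetrating it deeply \cite[Theorem 2.2]{MS}. For that event the exponent $d+1$ is sharp. We know of no later improvement of either bound.

\medskip

Our main result is that the correct exponent in \eqref{intro:old} is $d+2$, with no logarithmic correction. In Theorems~\ref{thm:upper} and \ref{thm:limit} we prove that
\begin{equation}\label{intro:main}
\P[\mathcal N_\eps]\leq C(d)\,\eps^{d+2}\qquad\text{and}\qquad
\lim_{\eps\to0}\eps^{-(d+2)}\,\P[\mathcal N_\eps]=\kappa\in(0,\infty).
\end{equation}
The upper bound is uniform in $K$ and extends to several balls, and $\kappa$ is an explicit finite-dimensional integral. Both statements hold also for Brownian interlacements (Theorem~\ref{thm:BI}). For example, for interlacements at level $\alpha$ in $\R^3$,
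\begin{equation}\label{intro:d3}
\kappa=e^{-\lambda}\Big(\frac{2}{15}\,\lambda+\frac{2\mathrm G+1}{10}\,\lambda^2+\frac{\pi^2+16}{480}\,\lambda^3\Big),\qquad\lambda=2\pi\alpha,
\end{equation}
where $\mathrm G$ is Catalan's constant. The proof shows how nonuniqueness typically happens: $d$ pieces of sausage surround a thin vacant tube and pinch it. Placing the pinch in the ball costs $\eps^d$, and keeping the closed part of the tube shorter than $\eps$ costs $\eps^2$.

\smallskip

The proof of the upper bound does not use hemiballs. We invert $\mathcal R$ in the unit sphere and look at the smallest ball enclosing the image. A deterministic argument shows that on $\mathcal N_\eps$ its center is within $4\eps$ of the origin and its radius is within $2\eps^2$ of $1$. The inverted paths are Brownian bridges, whose law near the unit sphere changes little under small translations and dilations. Hence the center and the radius have a bounded joint density near $(0,1)$, and the bound follows. To obtain the limit, we describe the points at which the enclosing ball touches the paths.

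\smallskip

We also settle the order of the hemiball probability. In Theorem~\ref{thm:hemi} we show that for $1\leq K\leq d+1$ Brownian motions started uniformly on the unit sphere,
\begin{equation}\label{intro:hemi}
\P\left[\begin{array}{c}\mathcal R\text{ meets all $\eps$-hemiballs of $B(0,1)$}\\ \text{and avoids $B(0,1-\eps)$}\end{array}\right]\asymp\eps^{d+1}\log^{d+1-(K\vee2)}(\tfrac1\eps).
\end{equation}
Thus the logarithm in \cite[Theorem 2.2]{MS} cannot be removed. In the proof, Carath\'eodory's theorem and a covering argument take the place of the cascade of excursions of \cite{MS}. We do not identify a limiting constant in \eqref{intro:hemi}.

\smallskip

Finally, the microscopic estimate enters the uniqueness proof of \cite{MS} through the fact that the number of vacant components crossing an annulus of width larger than $7(d+1)$ has finite mean. In Theorem~\ref{thm:moments} we show that
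\begin{equation}\label{intro:moments}
\begin{array}{c}\text{for every annulus, the number of crossing vacant components}\\ \text{has finite moments of all orders $p<\frac{d+2}{d-1}$.}\end{array}
\end{equation}

\smallskip

Several ingredients have predecessors. The lifting to a paraboloid in Lemma~\ref{l:connected} is standard for Voronoi diagrams \cite{ES}. The correspondence between empty balls and enclosing balls of an inverted set underlies the construction of Kulkarni and Pinkall \cite{KP}. Averaging over dilations was used by Rataj, Spodarev and Meschenmoser \cite{RSM} to show that the planar Wiener sausage has a finite mean number of holes. For recent results on these holes, see Guillaume \cite{G1,G2} and the references there, where contact configurations are estimated by harmonic measure. Integrals similar to $\kappa$ count critical points of the distance to a Poisson process \cite{BA}. The passage from one ball to several by excursions follows \cite{MS}.

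\smallskip

The paper is arranged as follows. Section~\ref{sec:hemi} contains hitting estimates and the proof of \eqref{intro:hemi}. Section~\ref{sec:upper}, which uses only the classical formulas \eqref{eq:poisson} from Section~\ref{sec:hemi}, contains the upper bound in \eqref{intro:main}. The limit is computed in Section~\ref{sec:limit}, and Brownian interlacements are treated in Section~\ref{sec:BI}.

\smallskip

Always $d\geq3$. Balls $B(x,r)$ are closed, $B(r)=B(0,r)$, and $\bar x=x/\|x\|$. The unit sphere $\Sph$ has area $\omega$ and uniform probability measure $\sigma$. A set is called disconnected if it has at least two components. Constants $c,C\in(0,\infty)$ may change from line to line, and never depend on the small parameters $\eps,\eta,\delta,\theta$.

\section{Hitting all hemiballs: the power of the logarithm}\label{sec:hemi}

In this section we prove \eqref{intro:hemi}. As in \cite{MS}, the \emph{$\eps$-hemiballs} of $B(1)$ are the sets $\{x\in B(1):\langle x,e\rangle\geq-\eps\}$, $e\in\Sph$.

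\begin{theorem}\label{thm:hemi}
Let $1\leq K\leq d+1$ and $m=d+1-(K\vee2)$. Let $W^{(1)},\ldots,W^{(K)}$ start from independent uniform points of $\Sph$. Let $E$ be the event that $\mathcal R$ meets every $\eps$-hemiball of $B(1)$, and $F$ the event that $\mathcal R\cap B(1-\eps)=\emptyset$. There are $c=c(d)$ and $C=C(d)$ such that for all $\eps\in(0,\frac12]$,
\[
c\log^m(\tfrac1\eps)\,\eps^{d+1}\leq\P[E\cap F]\leq C\log^m(\tfrac1\eps)\,\eps^{d+1}.
\]
\end{theorem}

Since $E\cap F$ increases with $\eps$, we may take $\eps$ small. Put $\eta=\eps/(1-\eps)$ and dilate by $1+\eta$. The Brownian motions then start uniformly on $\partial B(1+\eta)$, and by the separation theorem for convex sets, $E\cap F$ becomes the event
\begin{equation}\label{eq:EF}
\mathcal R\cap B(1)=\emptyset,\qquad\dist\big(0,\conv(\mathcal R\cap B(1+\eta))\big)\leq\eta.
\end{equation}

\subsection{Notation and hitting probabilities}

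Let $T$ be the hitting time of $B(1)$ by a Brownian motion $W$. For $\|x\|>1$ (see \cite[Chapter 3]{MP}),
\begin{equation}\label{eq:poisson}
\begin{gathered}
\P_x[T<\infty,\,W_T\in du]=H(x,u)\,\sigma(du),\qquad H(x,u)=\frac{\|x\|^2-1}{\|x-u\|^d},\\
\P_x[T=\infty]=1-\|x\|^{2-d}.
\end{gathered}
\end{equation}

An \emph{arrangement} $\pi=(\pi_1,\ldots,\pi_K)$ of $\{1,\ldots,n\}$ is a distribution of these indices into $K$ ordered lists, some possibly empty. We write $|\pi|$ for the number of non-empty lists. A pair of consecutive elements of a list is a \emph{link}, so there are $n-|\pi|$ links. For $\bu=(u_1,\ldots,u_n)\in\Sph^n$, let
\[
w_\pi(\bu)=\eta^{|\pi|}\prod_{(i,j)\text{ link}}H_\eta(u_i,u_j),\qquad H_\eta(u,v)=\frac{\eta}{(\eta+\|u-v\|)^d}.
\]
For closed $U\subseteq\Sph^n$, let $U^\eta$ be the set of $\bu\in\Sph^n$ with $\max_i\|u_i-v_i\|\leq\eta$ for some $\mathbf v\in U$. Let $E_\eta(U)$ be the event that $\mathcal R\cap B(1)=\emptyset$ and there are $a_1,\ldots,a_n\in\mathcal R\cap B(1+\eta)$, not necessarily distinct, with $(\bar a_1,\ldots,\bar a_n)\in U$.

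\begin{lemma}\label{l:npoint}
Let $\eta\in(0,1)$. Assume that each $W^{(k)}$ starts either uniformly on $\partial B(1+\eta)$ or from a point of norm at least $2$, and avoids $B(1)$ with probability at most $p$. Then, with $C=C(d,n,K)$,
\[
\P[E_\eta(U)]\leq C\sum_\pi p^{K-|\pi|}\int_{U^\eta}w_\pi\,d\sigma^n.
\]
\end{lemma}

\begin{proof}
Let $u,v\in\Sph$. By \eqref{eq:poisson}, a Brownian motion from $x\in B(v,2\eta)\setminus B(1)$ enters $B(1)$ within distance $\|x\|-1$ of $\bar x$, hence in $B(v,4\eta)$, with probability at least $c$. So for any start outside $B(1)$,
\[
\P[W\text{ hits $B(v,2\eta)$ before }T]\leq C\,\P[T<\infty,\,W_T\in B(v,4\eta)].
\]
The right side is at most $C\eta^{d-1}$ for the initial laws in the lemma. It is at most $C\eta^{d-1}H_\eta(u,v)$ for a start in $B(u,2\eta)$: this is trivial if $\|u-v\|\leq12\eta$ and follows from \eqref{eq:poisson} otherwise. From $B(u,2\eta)$, the probability that $T=\infty$ is at most $C\eta$.

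Let $A(\bu)$ be the event that $\mathcal R$ avoids $B(1)$ and meets every $B(u_i,2\eta)$. On $A(\bu)$ there is $\pi$ such that each $W^{(k)}$ visits the balls listed in $\pi_k$ at non-decreasing times. By the strong Markov property,
\[
\P[A(\bu)]\leq C\eta^{(d-1)n}\sum_\pi p^{K-|\pi|}w_\pi(\bu).
\]
On $E_\eta(U)$, the event $A(\bu)$ holds whenever $\max_i\|u_i-\bar a_i\|\leq\eta$, so $\int_{U^\eta}\1_{A(\bu)}\,d\sigma^n\geq c\eta^{(d-1)n}$. Markov's inequality gives the claim.
\end{proof}

\subsection{Proof of the upper bound}

\begin{lemma}\label{l:integral}
Let $n\geq2$, $M\geq1$ and $U=\{\bu\in\Sph^n:\dist(0,\conv\bu)\leq M\eta\}$. There is $C=C(d,n,M)$ such that for all small $\eta$ and all arrangements $\pi$, into any number of lists,
\[
\int_Uw_\pi\,d\sigma^n\leq C\eta^{d+1}\log^{n-(|\pi|\vee2)}(\tfrac1\eta).
\]
In particular, taking $|\pi|=n$, we have $\eta^n\sigma^n(U)\leq C\eta^{d+1}$.
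\end{lemma}

\begin{proof}
Let $p_\ell(u,\cdot)$ be the density with respect to $\sigma$ of the uniform law on $\Sph\cap B(u,\ell)$. Then
\[
H_\eta(u,v)\leq C\eta+C\sum_\ell\frac\eta\ell\,p_\ell(u,v),
\]
where $\ell$ runs over those of the numbers $\eta,2\eta,4\eta,\ldots$ that are at most $\frac1{2n}$. Use this for each link, expand the product, and delete the links that receive the term $C\eta$. The integral is then bounded by a sum of terms
\begin{equation}\label{eq:term}
C\eta^n(\ell_1\cdots\ell_j)^{-1}\,Q[U],\qquad j\leq n-|\pi|.
\end{equation}
Here $Q$ is a probability measure under which $\bu$ splits into $n-j$ independent chains, each with a rotation invariant law, and the $j$ remaining links have lengths at most $\ell_1,\ldots,\ell_j$. Each chain stays within $\frac12$ of its first point, so its convex hull is at distance at least $\frac12$ from $0$. Thus $Q[U]=0$ unless $n-j\geq2$. It suffices to prove that
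\begin{equation}\label{eq:Q}
Q[U]\leq C\eta^{d+1-n}\,\ell_1\cdots\ell_j.
\end{equation}
Indeed, each term \eqref{eq:term} is then at most $C\eta^{d+1}$, and at most $C\log^{n-(|\pi|\vee2)}(\frac1\eta)$ terms are non-zero.

Let $\bu\in U$. In a convex combination of norm at most $M\eta$, some chain $I$ has total weight $\lambda\geq\frac1n$. So $\|\lambda b+(1-\lambda)b'\|\leq M\eta$ for some $b\in\conv(u_i,i\in I)$ and $b'\in\conv(u_i,i\notin I)$. As $\|b\|\geq\frac12$, this forces $\|b'\|\geq\frac1{4n}$ and $\|\bar b+\bar b'\|\leq C\eta$.

The convex hull of points $v_1,\ldots,v_r$ lies in $v_1+\sum_i[0,1](v_{i+1}-v_i)$. It is therefore covered by $\prod_i(1+C\|v_{i+1}-v_i\|/\eta)$ balls of radius $\eta$. Fix $I$ and apply this to both hulls, listing the points chain by chain. There are $n-2$ differences in total, and they include the $j$ links. Hence the possible directions $\bar b$ and $\bar b'$ are covered by $N$ and $N'$ caps of radius $C\eta$, where $NN'\leq C\eta^{2-n}\ell_1\cdots\ell_j$. Now apply an independent uniform rotation to the chain $I$, which preserves $Q$. A given pair of caps becomes antipodal up to $C\eta$ with probability at most $C\eta^{d-1}$. Summing over the pairs and over $I$ proves \eqref{eq:Q}.
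\end{proof}

By Carath\'eodory's theorem, \eqref{eq:EF} implies $E_\eta(U)$ for $U=\{\bu\in\Sph^{d+1}:\dist(0,\conv\bu)\leq2\eta\}$. By Lemma~\ref{l:npoint} with $p=(d-2)\eta$ and Lemma~\ref{l:integral}, its probability is at most
\[
C\sum_{k=1}^K\eta^{K-k}\,\eta^{d+1}\log^{d+1-(k\vee2)}(\tfrac1\eta)\leq C\eta^{d+1}\log^m(\tfrac1\eta).
\]

\subsection{Proof of the lower bound}

The \emph{entrance points} of a Brownian motion are its starting point and the points of its successive returns to $\partial B(1+\eta)$ after visits to $\partial B(1+2\eta)$. From $(1+\eta)u$, with probability at least $c$, it follows the radial segment to $(1+3\eta)u$ within distance $\eta/2$. It then reaches $\partial B(1+2\eta)$ before $B(1)$, at a point of $B(u,4\eta)$. From such a point, by \eqref{eq:poisson}, the direction $v$ of the next entrance point has density at least $cH_\eta(u,v)$, and with probability at least $c\eta$ there is no further entrance point.

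Let $\pi$ be the arrangement of $\{1,\ldots,d+1\}$ with $\pi_1=(1,\ldots,d+2-K)$ and all other lists singletons. Consider the event that all motions avoid $B(1)$ and each $W^{(k)}$ has exactly as many entrance points as $\pi_k$ has elements. On it, the directions $\bu$ of these points have joint density at least $cw_\pi(\bu)$. If $0\in\conv\bu$, then \eqref{eq:EF} holds. Using $H_\eta\geq c\eta$ for the last link when $K=1$, we obtain
\[
\P[E\cap F]\geq c\eta^{d+1-m}\int\1\{0\in\conv\bu\}\prod_{i=1}^mH_\eta(u_i,u_{i+1})\,d\sigma^{d+1}.
\]
We have $0\in\conv\bu$ if $-u_{d+1}$ is in the cone spanned by $u_1,\ldots,u_d$. The part of this cone in $B(1)$ contains $\conv(0,u_1,\ldots,u_d)$. As $m\leq d-1$, integration over $u_{d+1}$ gives a factor of at least
\[
c\,|\det(u_1,\ldots,u_d)|=c\prod_{i=1}^{d-1}\dist\big(u_{i+1},\mathrm{span}(u_1,\ldots,u_i)\big).
\]
The $i$-th distance is at least $|\langle u_{i+1},e\rangle|$ for a unit vector $e\perp u_1,\ldots,u_i$. Moreover,
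\[
\int|\langle v,e\rangle|\,\sigma(dv)\geq c,\qquad\int|\langle v,e\rangle|\,H_\eta(u_i,v)\,\sigma(dv)\geq c\eta\log(\tfrac1\eta),
\]
since each region $\ell\leq\|v-u_i\|\leq2\ell$ with $\eta\leq\ell\leq\frac12$ contributes at least $c\eta$ to the second integral. Integrating over $u_d,\ldots,u_2$ in turn gives $\P[E\cap F]\geq c\eta^{d+1}\log^m(\frac1\eta)$. Theorem~\ref{thm:hemi} follows.\qed

\section{Microscopic uniqueness with exponent $d+2$}\label{sec:upper}

In this section we prove the upper bound in \eqref{intro:main}, for several balls at once. We write $\P_{y_1,\ldots,y_K}$ when $W^{(k)}$ starts from $y_k$.

\begin{theorem}\label{thm:upper}
There is $C=C(d)$ with the following property. Let $J,K\geq1$ and $\eps\in(0,1)$. If $\|x_j-x_{j'}\|>6$ for $j\neq j'$ and $\|y_k-x_j\|\geq2$ for all $k,j$, then
\[
\P_{y_1,\ldots,y_K}\Big[\bigcap_{j=1}^J\mathcal N_\eps(x_j)\Big]\leq\big(C\eps^{d+2}\big)^J.
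\]
\end{theorem}

In Section~\ref{sec:geometry} we reduce nonuniqueness in one ball to an event about an enclosing ball, whose law we study in Section~\ref{sec:law}. Section~\ref{sec:exc} gives a version for excursions, from which the theorem follows.

\subsection{Case of one ball: Nonuniqueness and the enclosing ball}\label{sec:geometry}

For a non-empty closed set $A\subseteq\R^d$, let $V(A)=\{x:\dist(x,A)>1\}$.

\begin{lemma}\label{l:connected}
If $V(A)\cap B(\eps)$ is disconnected, then $\dist(z,A)^2\leq1+(\|z\|+\eps)^2$ for all $z\in\R^d$.
\end{lemma}

\begin{proof}
Consider the convex subsets of $\R^d\times\R$
\[
\mathcal C=\{(x,h):\|a\|^2-2\langle a,x\rangle+h>1\text{ for all }a\in A\},\qquad\mathcal Q=\{(x,h):\|x\|^2\leq h\leq\eps^2\}.
\]
Note that $x\in V(A)$ if and only if $(x,\|x\|^2)\in\mathcal C$. Suppose the inequality fails at $z$. Then $(z,h_*)\in\mathcal C$ for some $h_*<-2\eps\|z\|-\eps^2$.

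For $(x,h)\in\mathcal C\cap\mathcal Q$ and $t\in[0,1]$, let $(x_t,h_t)=(1-t)(x,h)+t(z,h_*)\in\mathcal C$. The function $f(t)=\|x_t\|^2-h_t$ is convex, $f(0)\leq0<f(1)$, and
\[
f'(0)=2\langle x,z\rangle-2\|x\|^2+h-h_*\geq-2\eps\|z\|-\eps^2-h_*>0.
\]
So $f$ has a unique zero $t\in[0,1)$, which depends continuously on $(x,h)$. At this zero $\|x_t\|^2=h_t\leq\eps^2$, hence $x_t\in V(A)\cap B(\eps)$. If $h=\|x\|^2$, then $t=0$. Thus $V(A)\cap B(\eps)$ is a continuous image of the convex set $\mathcal C\cap\mathcal Q$, and cannot be disconnected.
\end{proof}

Let $\iota(a)=a/\|a\|^2$. If $0\notin A$, then $A^*=\iota(A)\cup\{0\}$ is compact. For $\|x\|<1$, put $r_x=(1-\|x\|^2)^{-1}$. Expanding the squares gives $r_x(\|a-x\|^2-1)=\|a\|^2\big(r_x^2-\|\iota(a)+r_xx\|^2\big)$, so
\begin{equation}\label{eq:vacant}
\|a-x\|>1\quad\Longleftrightarrow\quad\|\iota(a)+r_xx\|<r_x.
\end{equation}
A compact set $X$ lies in a unique ball of smallest radius, its \emph{enclosing ball}. It is classical that this ball is $B(\zeta,R)$ if and only if
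\begin{equation}\label{eq:enclosing}
X\subseteq B(\zeta,R)\quad\text{and}\quad\zeta\in\conv\big(X\cap\partial B(\zeta,R)\big).
\end{equation}

\begin{lemma}\label{l:ball}
Let $\eps\leq\frac12$. If $V(A)\cap B(\eps)$ is disconnected, then $0\notin A$ and the enclosing ball $B(\zeta,R)$ of $A^*$ satisfies
\begin{equation}\label{eq:pinned}
\|\zeta\|\leq4\eps,\qquad|R-1|\leq2\eps^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $V(A)\cap B(\eps)\neq\emptyset$, we have $0\notin A$, and $R\leq(1-\eps^2)^{-1}$ by \eqref{eq:vacant}. As $0\in A^*$, we have $R\geq\|\zeta\|$. Take any $s>R^2-\|\zeta\|^2$. For $a\in A$, the inequality $\|\iota(a)-\zeta\|\leq R$ gives $1-2\langle a,\zeta\rangle\leq s\|a\|^2$. With $z=-\zeta/s$, this reads $\|a-z\|^2\geq s^{-1}+\|z\|^2$. Lemma~\ref{l:connected} then yields $1\leq(1+\eps^2)s+2\eps\|\zeta\|$. Letting $s\downarrow R^2-\|\zeta\|^2$ and completing the square, we get
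\[
\Big(\|\zeta\|-\frac{\eps}{1+\eps^2}\Big)^2\leq R^2-\frac1{(1+\eps^2)^2}\leq\frac{4\eps^2}{(1-\eps^4)^2}\leq9\eps^2.
\]
Thus $R\geq(1+\eps^2)^{-1}$ and $\|\zeta\|\leq4\eps$.
\end{proof}

\subsection{Case of one ball: Law of the enclosing ball}\label{sec:law}

We identify $(\zeta,R)\in\R^d\times(0,\infty)$ with the map $g(b)=\zeta+Rb$. These maps form a group. Write $dg=d\zeta\,dR$ and $U_\theta=B(\theta)\times[1-\theta,1+\theta]$, and let $\theta_0=\frac1{100}$. For a compact set $X$ with enclosing ball $B(\zeta,R)$, $R>0$, define
\[
\mathsf g(X)=(\zeta,R),\qquad\Sigma(X)=\{s:\|s\|\geq\tfrac34,\ \zeta+Rs\in X\}.
\]
We call the compact set $\Sigma(X)$ the \emph{shape} of $X$. Its enclosing ball is $B(1)$. Clearly $\mathsf g(gX)=g\,\mathsf g(X)$ and $\Sigma(gX)=\Sigma(X)$. By \eqref{eq:enclosing},
\begin{equation}\label{eq:local}
\begin{array}{c}X\setminus B(\frac23)\text{ determines whether }\mathsf g(X)\in U_{\theta_0},\\ \text{and if so, it determines $\mathsf g(X)$ and $\Sigma(X)$.}\end{array}
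\end{equation}

Fix $K$ and starting points with $\|y_k\|\geq2$, and write $\mathsf g=\mathsf g(\mathcal R^*)$, $\Sigma=\Sigma(\mathcal R^*)$. The next result says that near the identity, $\mathsf g$ is almost uniform and almost independent of the shape. Here $e^{O(\theta)}$ denotes a factor in $[e^{-C\theta},e^{C\theta}]$, where $C$ depends only on $d,K,y_1,\ldots,y_K$.

\begin{proposition}\label{prop:product}
There is a finite measure $\Lambda$ on shapes such that for all $\theta\leq\theta_0$ and all measurable $f\geq0$ with $f(g,\cdot)=0$ for $g\notin U_\theta$,
\[
\E[f(\mathsf g,\Sigma)]=e^{O(\theta)}\iint f(g,\Sigma)\,dg\,\Lambda(d\Sigma).
\]
\end{proposition}

\begin{proof}
Let $p_t$ be the heat kernel and $\P^t_{x,x'}$ the law of the Brownian bridge of duration $t$. The measure $\mu_{x,x'}=\int_0^\infty p_t(x,x')\P^t_{x,x'}\,dt$ has total mass $G(x,x')$, the Green function, and $\hat\mu_{x,x'}=\mu_{x,x'}/G(x,x')$ is the law of Brownian motion from $x$ conditioned to end at $x'$. By \cite{Yor}, the image under $\iota$ of Brownian motion from $y\neq0$ has, up to a time change, the law $\hat\mu_{\iota(y),0}$. By scaling, $g$ maps $\hat\mu_{x,0}$ to $\hat\mu_{g(x),g(0)}$, again up to a time change.

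Let $\Phi\geq0$ be a function of the part of the range outside $B(\frac23)$, and let $x\neq x'$ be interior points of this ball. Apply the strong Markov property at the first exit from the ball, to the path and then to its time reversal. This gives
\[
\mu_{x,x'}[\Phi]=G_0(x,x')\Phi(\emptyset)+\iint h(x,dv)\,h(x',dv')\,\mu_{v,v'}[\Phi],
\]
where $G_0$ is the Green function and $h$ the harmonic measure of $B(\frac23)$. Let $x=\iota(y_k)\in B(\frac12)\setminus\{0\}$ and $g\in U_{3\theta}$. Replacing $(x,0)$ by $(g(x),g(0))$ changes each of $G$, $G_0$ and $h$ by a factor $e^{O(\theta)}$. By independence of the $K$ paths,
\begin{equation}\label{eq:quasi}
\E[\Phi(g\mathcal R^*)]=e^{O(\theta)}\,\E[\Phi(\mathcal R^*)],\qquad g\in U_{3\theta}.
\end{equation}
By \eqref{eq:local} we may take $\Phi(X)=f(\mathsf g(X),\Sigma(X))\1\{g^{-1}\mathsf g(X)\in U_\theta\}$, and obtain
\[
\E\big[f(g\mathsf g,\Sigma)\1\{\mathsf g\in U_\theta\}\big]=e^{O(\theta)}\,\E\big[f(\mathsf g,\Sigma)\1\{g^{-1}\mathsf g\in U_\theta\}\big].
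\]
This holds for all $g$, since both sides vanish unless $g\in U_\theta U_\theta^{-1}\subseteq U_{3\theta}$. Integrate over $g$. The substitutions $g\mapsto g\mathsf g$ on the left and $g\mapsto g^{-1}\mathsf g$ on the right have Jacobians $e^{O(\theta)}$. We get the asserted formula with
\[
\Lambda_\theta=|U_\theta|^{-1}\,\P[\mathsf g\in U_\theta,\,\Sigma\in\cdot\,]
\]
in place of $\Lambda$. Applied to $f(g,\Sigma)=\1\{g\in U_{\theta'},\Sigma\in D\}$, it shows that $\Lambda_{\theta'}(D)=e^{O(\theta)}\Lambda_\theta(D)$ for all $\theta'\leq\theta$ and all $D$. Hence $\Lambda_{\theta'}$ converges in total variation, as $\theta'\to0$, to a finite measure $\Lambda=e^{O(\theta)}\Lambda_\theta$.
\end{proof}

\subsection{Case of one ball: Conditioned excursions}\label{sec:exc}

For $y\in\partial B(2)$ and $y'\in\partial B(3)$, let $\mathsf Q_{y,y'}$ be the law of Brownian motion from $y$, stopped on $\partial B(3)$ and conditioned to stop at $y'$.

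\begin{lemma}\label{l:excursions}
Let $A$ be the union of the ranges of $n\geq1$ independent paths with laws $\mathsf Q_{y_i,y_i'}$. Then $V(A)\cap B(\eps)$ is disconnected with probability at most $C\eps^{d+2}$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We may assume $4\eps\leq\theta_0$. The law $\mathsf Q_{y,y'}$ is the Doob transform of $\P_y$ by the Poisson kernel of $B(3)$, which lies between $c$ and $C$ on $B(2)$. So the two laws are comparable up to any stopping time at which the path is in $B(2)$ and has not yet reached $\partial B(3)$. In particular, under $\mathsf Q_{y,y'}$ the path avoids $B(\frac12)$ with probability at most $q=q(d)<1$.

Let $Y$ be the part of the range of one path in $B(\frac32)$. Let $\tau_0=0$, let $\tau_j$ be the end of the $j$-th passage from $B(\frac32)$ to $\partial B(2)$, and let $Y_j=W[0,\tau_j]\cap B(\frac32)$. From $\partial B(2)$, Brownian motion never hits $B(\frac32)$ with a fixed positive probability. Therefore, for any measurable $D$,
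\begin{align*}
\mathsf Q_{y,y'}[Y\in D]&\leq C\sum_{j\geq0}\P_y[\tau_j<\infty,\,Y_j\in D]\\
&\leq C\sum_{j\geq0}\P_y[\tau_j<\infty=\tau_{j+1},\,Y_j\in D]=C\,\P_y[Y\in D].
\end{align*}
By \eqref{eq:poisson}, replacing $y$ by a fixed $y_0\in\partial B(2)$ costs another constant factor.

For $I\subseteq\{1,\ldots,n\}$, let $A_I$ be the union of the corresponding ranges, and $G_I$ the event that the enclosing ball of $A_I^*$ satisfies \eqref{eq:pinned}. By \eqref{eq:local}, it depends only on $A_I\cap B(\frac32)$. If $|I|\leq d+1$, the above comparison and Proposition~\ref{prop:product}, with all motions started from $y_0$, give $\P[G_I]\leq C(d)\eps^{d+2}$.

If $V(A)\cap B(\eps)$ is disconnected, then all paths avoid $B(\frac12)$, and \eqref{eq:pinned} holds for $A^*$. By \eqref{eq:enclosing} and Carath\'eodory's theorem, $A_I^*$ has the same enclosing ball as $A^*$ for some $I$ with $1\leq|I|\leq d+1$. So the probability in question is at most
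\[
C\eps^{d+2}\sum_{k=1}^{d+1}\binom nkq^{n-k},
\]
and the sum is bounded in $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The balls $B(x_j,3)$ are disjoint. Consider the successive excursions of the Brownian motions from $\bigcup_j\partial B(x_j,2)$ to $\bigcup_j\partial B(x_j,3)$. There are finitely many, by transience. Condition on their number and on all their starting and end points. By the strong Markov property, the excursions are then independent, and their laws are translates of laws $\mathsf Q_{y,y'}$. The event $\mathcal N_\eps(x_j)$ depends only on the excursions in $B(x_j,3)$, and fails if there are none. So the $J$ events are conditionally independent, and Lemma~\ref{l:excursions} applies to each.\qed

\section{Exact asymptotics of the nonuniqueness probability}\label{sec:limit}

In this section we compute the limit in \eqref{intro:main}. Fix $K\geq1$ and starting points with $\|y_k\|\geq2$. Define $\rho_y(\emptyset)=1-\|y\|^{2-d}$ and, for a list of points of $\Sph$,
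\[
\rho_y(v_1,\ldots,v_n)=(d-2)\,H(y,v_1)\prod_{i=1}^{n-1}\frac2{\|v_i-v_{i+1}\|^d}.
\]
For $\bu\in\Sph^d$ with distinct entries, let
\begin{equation}\label{eq:rho}
\rho(\bu)=\sum_\pi\prod_{k=1}^K\rho_{y_k}\big((u_i)_{i\in\pi_k}\big),
\end{equation}
where $\pi$ runs over the arrangements of $\{1,\ldots,d\}$. Let $\Delta(\bu)$ be the $(d-1)$-dimensional volume of the parallelepiped spanned by $u_2-u_1,\ldots,u_d-u_1$. Define a measure $\nu$ on $\Sph^d$ by
\[
\int f\,d\nu=\int_{\Sph}de\int_{(\Sph\cap e^\perp)^d}f(\bu)\,du_1\cdots du_d,
\]
where $de$ and $du_i$ are unnormalized surface measures.

\begin{theorem}\label{thm:limit}
We have
\begin{equation}\label{eq:kappa}
\lim_{\eps\to0}\frac{\P_{y_1,\ldots,y_K}[\mathcal N_\eps]}{\eps^{d+2}}=\frac{\omega^{1-d}}{4d(d+2)\,d!}\int_{\{0\in\conv\bu\}}\Delta^2\rho\,d\nu,
\end{equation}
and this number is positive and finite.
\end{theorem}

Proposition~\ref{prop:product} lets us fix the shape and integrate over the enclosing ball. In Section~\ref{sec:contact} we show that almost every shape touches $\Sph$ at the vertices of a simplex. In Section~\ref{sec:fixed} we show that only shapes with exactly $d$ contact points contribute, all by the same amount. Their $\Lambda$-measure is computed in Section~\ref{sec:count}.

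\subsection{Two hitting estimates for separated points}

A tuple is \emph{$d_0$-separated} if its entries are at mutual distances at least $d_0>0$.

\begin{lemma}\label{l:extra}
Let $U\subseteq\Sph^n$ be a closed set of $d_0$-separated tuples, let $\eta$ be small and $\delta\geq8\eta$. The probability that $E_\eta(U)$ occurs with some $a_1,\ldots,a_n$, and a further point of $\mathcal R\cap B(1+\eta)$ is at distance at least $\delta$ from all of them, is at most
\[
C(d,n,K,d_0)\,\eta^n\sigma^n(U^\eta)\,\frac\eta\delta.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:npoint} with $n+1$ points and $p=1$. On the domain of integration, $(u_1,\ldots,u_n)\in U^\eta$ and $\|u_{n+1}-u_i\|\geq\delta/2$ for $i\leq n$. At most one link is shorter than $d_0/4$, and it contains $n+1$. Hence $w_\pi\leq C\eta^{n+1}\sum_{i\leq n}\|u_{n+1}-u_i\|^{-d}$. The integral of this sum over $u_{n+1}$ is at most $C/\delta$.
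\end{proof}

For the rest of the section, unless another value is given, $\delta=\eta^{3/4}$. Put
\[
\Gamma(u)=\Sph\cap B(u,\delta),\qquad\gamma=\sigma(\Gamma(u)),\qquad\Gamma^+(u)=\{tv:v\in\Gamma(u),\,1\leq t\leq1+\eta\}.
\]
For $\bu\in\Sph^d$, let $M_\eta(\bu)$ be the event that $\mathcal R$ avoids $B(1)$, meets every $\Gamma^+(u_i)$, and satisfies $\mathcal R\cap B(1+\eta)\subseteq\bigcup_iB(u_i,3\delta)$.

\begin{lemma}\label{l:exact}
As $\eta\to0$, $\P[M_\eta(\bu)]=(1+o(1))(\eta\gamma)^d\rho(\bu)$, uniformly over $d_0$-separated $\bu$.
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of $\Gamma^+(u)$, and let $x\notin B(1)$ stay at distance at least $c$ from $u$. By \eqref{eq:poisson}, $W$ enters $B(1)$ through $\Gamma(u)$ with $\P_x$-probability $(1+o(1))\gamma H(x,u)$, and then $\tau\leq T$. Conversely, from any $x'\in\Gamma^+(u)$ it enters $B(1)$ within $\eta^{7/8}$ of $\bar x'$ with probability $1-O(\eta^{1/8})$. The $\eta^{7/8}$-neighborhood of the rim of $\Gamma(u)$ has measure $o(\gamma)$. It follows that $\P_x[\tau\leq T,\tau<\infty]=(1+o(1))\gamma H(x,u)$, and that hits on the lateral boundary of $\Gamma^+(u)$ contribute $o(\gamma H(x,u))$. All other hits have norm $1+\eta$. Thus
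\begin{equation}\label{eq:height}
\E_x\big[\|W_\tau\|-1;\ \tau<T\big]=(1+o(1))\,\eta\gamma H(x,u).
\end{equation}
Also, for $x\in\Gamma^+(v)$ with $\|u-v\|\geq d_0$,
\[
H(x,u)=(1+o(1))\frac{2(\|x\|-1)}{\|u-v\|^d},\qquad\P_x[T=\infty]=(1+o(1))(d-2)(\|x\|-1).
\]
Let $v_1,\ldots,v_n$ have consecutive distances at least $d_0$. We apply the strong Markov property, starting from the last visit, and find
\begin{multline}\label{eq:list}
\P_{y_k}[W\text{ visits }\Gamma^+(v_1),\ldots,\Gamma^+(v_n)\text{ in this order},\,T=\infty]\\
=(1+o(1))(\eta\gamma)^n\rho_{y_k}(v_1,\ldots,v_n).
\end{multline}
The first two conditions in $M_\eta(\bu)$ define a union of events indexed by arrangements. By \eqref{eq:list}, their probabilities add up to $(1+o(1))(\eta\gamma)^d\rho(\bu)$. If two of them occur, the motions make at least $d+1$ visits to the sets $\Gamma^+(u_i)$, not counting immediate repetitions. By \eqref{eq:list}, this has probability $O((\eta\gamma)^{d+1})$. By Lemma~\ref{l:extra}, imposing the third condition removes a probability $O((\eta\gamma)^d\eta/\delta)$.
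\end{proof}

\subsection{Contact points}\label{sec:contact}

We call a shape $\Sigma$ \emph{regular} if
\begin{itemize}
\item[(a)] $\Sigma\cap\Sph$ consists of affinely independent points $s_1,\ldots,s_n$, the \emph{contact points}, and $0$ is a convex combination of them with positive weights;
\item[(b)] there is $C=C(\Sigma)$ such that $\min_i\|s-s_i\|\leq C(1-\|s\|)^{7/8}$ for all $s\in\Sigma$.
\end{itemize}
We write $n=n(\Sigma)\in\{2,\ldots,d+1\}$.

\begin{lemma}\label{l:regular}
$\Lambda$-almost every shape is regular.
\end{lemma}

\begin{proof}
Fix $2\leq n\leq d+1$ and a rational $d_0>0$. Let $D_\eta$ be the set of shapes that contain a $d_0$-separated tuple $(s_1,\ldots,s_n)\in\Sph^n$ with $0$ in its convex hull, and a point $s$ with $\|s\|\geq1-2\eta$ and $\min_i\|s-s_i\|\geq\eta^{7/8}$.

If $\mathsf g\in U_\eta$ and $\Sigma\in D_\eta$, then $(1+3\eta)\mathcal R$ avoids $B(1)$ and has points within $C\eta$ of each of $s_1,\ldots,s_n,s$. Apply Lemma~\ref{l:extra} to the dilated motions, with $C\eta$ for $\eta$ and $\delta=\frac12\eta^{7/8}$, and use the last assertion of Lemma~\ref{l:integral}. The probability of this event is at most $C\eta^{d+1}\eta^{1/8}$. By Proposition~\ref{prop:product}, $\Lambda(D_\eta)\leq C\eta^{1/8}$. So by the Borel--Cantelli lemma, almost every $\Sigma$ lies in only finitely many $D_{2^{-j}}$, for every $n$ and $d_0$.

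For such $\Sigma$, choose by \eqref{eq:enclosing} a minimal subset $\{s_1,\ldots,s_n\}$ of $\Sigma\cap\Sph$ with $0$ in its convex hull. It is affinely independent and the weights are positive. For all large $j$, every $s\in\Sigma$ with $\|s\|\geq1-2^{1-j}$ is within $2^{-7j/8}$ of this subset. This gives (b), and shows that $\Sigma\cap\Sph$ has no other points.
\end{proof}

Let $\Sigma$ be regular, $s\in\Sigma$, and let $s_i$ be a contact point nearest to $s$. For $R\in[\frac12,2]$ and $w\in\R^d$, property (b) and Young's inequality give
\begin{equation}\label{eq:finite}
\begin{aligned}
\|w+Rs\|^2-\|w+Rs_i\|^2&\leq-\tfrac14(1-\|s\|)+C\|w\|(1-\|s\|)^{7/8}\\
&\leq-\tfrac18(1-\|s\|)+C\|w\|^8.
\end{aligned}
\end{equation}
Note also that if $\mathsf g=(\zeta,R)\in U_{\theta_0}$, then $\mathcal R$ and $\iota(\zeta+R\Sigma)$ coincide in $B(\frac54)$. In this case, for small $\eps$ and $\eta$, we may replace $\mathcal R$ by $\iota(\zeta+R\Sigma)$ in $\mathcal N_\eps$ and $M_\eta(\bu)$.

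\subsection{Nonuniqueness for a given shape}\label{sec:fixed}

\begin{lemma}\label{l:fixed}
Let $\Sigma$ be regular. For $(\beta,\tau)\in B(4)\times[-2,2]$, put $\zeta=\eps\beta$, $R=1+\eps^2\tau$ and $V_\eps=V(\iota(\zeta+R\Sigma))\cap B(\eps)$. Then
\[
\lim_{\eps\to0}\big|\{(\beta,\tau):V_\eps\text{ is disconnected}\}\big|=\frac{\omega}{2d(d+2)}\,\1\{n(\Sigma)=d\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} The map $x\mapsto\xi=-r_xx/\eps$ is a homeomorphism of $B(\eps)$ onto $B_\eps=B((1-\eps^2)^{-1})$, and $r_x^2-r_x=\eps^2\|\xi\|^2$. By \eqref{eq:vacant}, it sends $V_\eps$ to $\Omega_\eps=\{\xi\in B_\eps:\Psi_\eps(\xi)>0\}$, where
\[
\eps^2\Psi_\eps(\xi)=\eps^2\|\xi\|^2+\tfrac12+\sqrt{\tfrac14+\eps^2\|\xi\|^2}-\max_{s\in\Sigma}\|\eps(\beta-\xi)+Rs\|^2.
\]
Thus $\Psi_\eps$ is the sum of a minimum of affine functions and the function $\eps^{-2}(\frac14+\eps^2\|\xi\|^2)^{1/2}$, whose Hessian is at most twice the identity. Hence
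\begin{equation}\label{eq:concave}
\Psi_\eps(\xi)-\|\xi\|^2\text{ is concave.}
\end{equation}
By \eqref{eq:finite}, uniformly on $B(2)$,
\begin{equation}\label{eq:expansion}
\Psi_\eps(\xi)=\psi(\xi)-\frac{2R}\eps N(\xi)+o(1),
\end{equation}
where $\psi(\xi)=2\|\xi\|^2-\|\beta-\xi\|^2-2\tau$ and $N(\xi)=\max_i\langle s_i,\beta-\xi\rangle$.

Let $L=\{s_1,\ldots,s_n\}^\perp$, of dimension $d+1-n$. By (a), $N$ vanishes on $\beta+L$ and is positive elsewhere. Put
\[
Z=(\beta+L)\cap B(1),\qquad\Omega=\{\xi\in Z:\psi(\xi)>0\}.
\]
Write $\beta=p+q$ with $p\perp L$ and $q\in L$. If $\|p\|>1$, then $Z=\emptyset$. If $\|p\|<1$, let $\ell=(1-\|p\|^2)^{1/2}$ and $t=2\tau+2\|q\|^2-2\|p\|^2$. Then
\[
Z=\{p+w:w\in L,\,\|w\|\leq\ell\},\qquad\psi(p+w)=\|w+q\|^2-t.
\]
We discard the null set of $(\beta,\tau)$ for which $\|p\|=1$ or $t\in\{0,(\ell\pm\|q\|)^2\}$.

If $\dim L\neq1$, then $\Omega$ is path-connected or empty. This is clear if $\dim L=0$ or $t<0$. Otherwise, moving radially away from $p-q$ joins any point of $\Omega$ to the boundary sphere of $Z$, and $\Omega$ meets this sphere in a cap or in the whole sphere. If $\dim L=1$, that is $n=d$, then $\Omega$ is disconnected exactly when
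\begin{equation}\label{eq:region}
\|p\|<1,\qquad\|q\|<\ell,\qquad0<t<(\ell-\|q\|)^2.
\end{equation}
This region lies in $B(4)\times[-2,2]$, and its volume is
\[
\int_{\|p\|<1}\int_{-\ell}^\ell\frac{(\ell-|q|)^2}2\,dq\,dp=\frac13\int_{\|p\|<1}(1-\|p\|^2)^{3/2}\,dp=\frac\omega{2d(d+2)},
\]
where $p\in\R^{d-1}$. By bounded convergence, it remains to show that for all small $\eps$, $\Omega_\eps$ is disconnected if and only if $\Omega$ is.

\smallskip

\emph{Step 2: $\Omega$ is disconnected.} By \eqref{eq:expansion} and \eqref{eq:region}, for small $\eps$, $\Psi_\eps$ is positive at both ends of the segment $Z$. It is negative on the part in $B_\eps$ of the hyperplane $p-q+L^\perp$, because $\psi<0$ near $p-q$ and $N>0$ on the rest of the hyperplane. This hyperplane separates the ends of $Z$, so $\Omega_\eps$ is disconnected.

\smallskip

\emph{Step 3: $\Omega$ is path-connected or empty.} Suppose that along a sequence $\eps\to0$ the set $\Omega_\eps$ has two distinct components. Let $m_\eps$ and $m_\eps'$ maximize $\Psi_\eps$ on them. These points exist because $\Psi_\eps$ vanishes on the relative boundary of a component, and they are local maxima of $\Psi_\eps$ on $B_\eps$. The function $\Psi_\eps-\|\cdot-m_\eps\|^2$ is concave by \eqref{eq:concave} and has a local maximum at $m_\eps$. So
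\begin{equation}\label{eq:max}
\Psi_\eps(\xi)\leq\Psi_\eps(m_\eps)+\|\xi-m_\eps\|^2,\qquad\xi\in B_\eps.
\end{equation}
Pass to a subsequence along which $m_\eps\to m$ and $m_\eps'\to m'$. As $\Psi_\eps(m_\eps)>0$, \eqref{eq:expansion} gives $m\in Z$ and $0\leq\limsup\Psi_\eps(m_\eps)\leq\psi(m)$. Taking $\xi=m$ in \eqref{eq:max} shows that $\Psi_\eps(m_\eps)\to\psi(m)$. Taking general $\xi\in Z$ shows that $\psi(\xi)\leq\psi(m)+\|\xi-m\|^2$.

With $m=p+w$, the last inequality says that $\langle w+q,w'-w\rangle\leq0$ for all $w'\in L\cap B(\ell)$. Hence either $w=-q$, or $\|w\|=\ell$ and $q$ is a multiple of $w$. So $\psi(m)\in\{-t,(\ell\pm\|q\|)^2-t\}$, and this value is not $0$. Thus $\psi(m)>0$, and likewise $\psi(m')>0$.

Join $m$ to $m'$ by a path in $\Omega$. By \eqref{eq:expansion}, it lies in $\Omega_\eps$ for small $\eps$. By \eqref{eq:concave}, on the segment $[m_\eps,m]$ we have
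\[
\Psi_\eps\geq\min\big(\Psi_\eps(m_\eps),\Psi_\eps(m)\big)-\|m_\eps-m\|^2>0
\]
for small $\eps$, and similarly on $[m_\eps',m']$. So $m_\eps$ and $m_\eps'$ are connected in $\Omega_\eps$, a contradiction.
\end{proof}

\subsection{Shapes with $d$ contact points}\label{sec:count}

\begin{lemma}\label{l:count}
$\displaystyle\Lambda[n(\Sigma)=d]=\frac1{2\,d!\,\omega^d}\int_{\{0\in\conv\bu\}}\Delta^2\rho\,d\nu$.
\end{lemma}

\begin{proof}
For affinely independent $\bu\in\Sph^d$, write the point of its affine hull nearest to $0$ as $\sum_i\lambda_iu_i$ with $\sum_i\lambda_i=1$, and let $h(\bu)$ be its norm. Let $\mathcal O$ be the open set where all $\lambda_i>0$. Fix a symmetric continuous $\varphi\geq0$ with compact support in $\mathcal O$. Constants may depend on $\varphi$. We compute in two ways the expectation of
\[
X_\eta=\gamma^{-d}\int\varphi(\bu)\,\1\{h(\bu)\leq\sqrt\eta\}\,\1_{M_\eta(\bu)}\,d\sigma^d.
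\]

\emph{Step 1: direct computation.} The spherical Blaschke--Petkantschin formula \cite{Miles} states that
\[
\omega^d\,\sigma^d(d\bu)=\Delta(\bu)(1-h^2)^{-d/2}\,du_1\cdots du_d\,dh\,de,
\]
where $e\in\Sph$, $h\in(0,1)$, and $du_i$ is surface measure on $\{u\in\Sph:\langle u,e\rangle=h\}$. With Lemma~\ref{l:exact}, it gives
\begin{equation}\label{eq:first}
\eta^{-d-1/2}\,\E[X_\eta]\to\omega^{-d}\int\varphi\,\Delta\,\rho\,d\nu.
\end{equation}

\emph{Step 2: a bound for all shapes.} If $M_\eta(\bu)$ and $M_\eta(\bu')$ both hold, then each $u_i'$ is within $5\delta$ of some $u_j$. So $X_\eta\leq C$.

Suppose $X_\eta>0$. Take $\bu$ at which the integrand is positive, and $b_i\in\iota(\mathcal R\cap\Gamma^+(u_i))$. Then $\|b_i\|\geq1-\eta$, $\|b_i-u_i\|\leq2\delta$ and $\|\sum_i\lambda_ib_i\|\leq2\sqrt\eta$, where $\lambda_i\geq c$. Let $\mathsf g=(\zeta,R)$. We have $R\leq1$, since $\mathcal R^*\subseteq B(1)$. Averaging the inequalities $\|b_i-\zeta\|^2\leq R^2$ gives
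\[
1-2\eta-4\sqrt\eta\,\|\zeta\|+\|\zeta\|^2\leq R^2\leq1,
\]
and hence
\begin{equation}\label{eq:rough}
\|\zeta\|\leq5\sqrt\eta,\qquad1-6\eta\leq R\leq1.
\end{equation}
The same inequalities give $\langle b_i,\zeta\rangle\geq-\eta$. As $\sum_i\lambda_i\langle b_i,\zeta\rangle\leq10\eta$, we get $|\langle b_i,\zeta\rangle|\leq C\eta$. So the points $v_i=(b_i-\zeta)/R$ satisfy
\begin{equation}\label{eq:vi}
v_i\in\Sigma,\qquad\|v_i\|\geq1-C\eta,\qquad\|v_i-u_i\|\leq C\sqrt\eta.
\end{equation}

By \eqref{eq:rough}, $X_\eta$ is a function of $(\mathsf g,\Sigma)$: define $X_\eta(g,\Sigma)$ with $\iota(g\Sigma)$ in place of $\mathcal R$ for $g\in U_{\theta_0}$, and as $0$ otherwise. The preceding deterministic estimates apply to this function. Fix $\Sigma$ for which it is not identically zero, and fix one choice of $\bu$ and $v_i$ as above. Let $(\zeta',R')$ be any point where $X_\eta(\cdot,\Sigma)>0$. From $\|\zeta'+R'v_i\|\leq1$, \eqref{eq:rough} and \eqref{eq:vi} we get $\langle\zeta',u_i\rangle\leq C\eta$. Since $|\sum_i\lambda_i\langle\zeta',u_i\rangle|\leq5\eta$,
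\begin{equation}\label{eq:box}
|\langle\zeta',u_i\rangle|\leq C\eta,\qquad1\leq i\leq d.
\end{equation}
So the component of $\zeta'$ parallel to the affine hull of $\bu$ is $O(\eta)$. With \eqref{eq:rough}, this gives, uniformly in $\Sigma$,
\begin{equation}\label{eq:domination}
\int X_\eta(g,\Sigma)\,dg\leq C\eta^{d+1/2}.
\end{equation}

\emph{Step 3: the limit for a regular shape.} If $X_\eta(\cdot,\Sigma)\not\equiv0$ for arbitrarily small $\eta$, then by \eqref{eq:vi} there are $d$ distinct contact points with $0$ in their convex hull. By (a), this forces $n(\Sigma)=d$.

Assume then that $n(\Sigma)=d$. The contact points $\mathbf s=(s_1,\ldots,s_d)$ span a hyperplane $e^\perp$, with $e\in\Sph$. Write
\[
\zeta=\eta p+\sqrt\eta\,qe,\qquad R=1+\eta\tau,\qquad p\in e^\perp,\quad q,\tau\in\R,
\]
so that $dg=\eta^{d+1/2}\,dp\,dq\,d\tau$. By (b) and \eqref{eq:vi}, $\|u_i-s_i\|\leq C\sqrt\eta$ after relabeling. So by \eqref{eq:rough} and \eqref{eq:box}, $X_\eta$ vanishes outside a bounded set of $(p,q,\tau)$ that does not depend on $\eta$.

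Fix $(p,q,\tau)$. The points $a_i=\iota(\zeta+Rs_i)$ satisfy
\[
\|a_i\|=1+\eta t_i+o(\eta),\qquad\bar a_i=s_i+\sqrt\eta\,qe+O(\eta),\qquad t_i=-\tau-\langle p,s_i\rangle-\tfrac12q^2.
\]
By \eqref{eq:finite} and (b), every point of $\iota(\zeta+R\Sigma)\cap B(1+\eta)$ is within $O(\eta^{7/8})=o(\delta)$ of some $a_i$ and has norm at least $\|a_i\|-o(\eta)$. Hence $X_\eta=0$ for small $\eta$ if some $t_i\notin[0,1]$.

Let all $t_i\in(0,1)$ and $\bu\in\operatorname{supp}\varphi$. Up to relabeling, $M_\eta(\bu)$ holds if $\max_i\|u_i-\bar a_i\|\leq\delta$, and only if this maximum is at most $(1+o(1))\delta$. For such $\bu$ we have $h(\bu)=\sqrt\eta\,|q|+O(\delta)$. Thus $X_\eta\to d!\,\varphi(\mathbf s)\1\{|q|<1\}$ if $|q|\neq1$. The map $(p,\tau)\mapsto(t_1,\ldots,t_d)$ has Jacobian $\Delta(\mathbf s)$. By bounded convergence,
\[
\eta^{-d-1/2}\int X_\eta(g,\Sigma)\,dg\to2\,d!\,\frac{\varphi(\mathbf s)}{\Delta(\mathbf s)}.
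\]

\emph{Step 4: comparison.} Apply Proposition~\ref{prop:product} with $\theta=5\sqrt\eta$, and then dominated convergence, using \eqref{eq:domination} and Lemma~\ref{l:regular}. Comparing with \eqref{eq:first}, we obtain
\[
2\,d!\int_{\{n(\Sigma)=d\}}\frac{\varphi(\mathbf s)}{\Delta(\mathbf s)}\,\Lambda(d\Sigma)=\omega^{-d}\int\varphi\,\Delta\,\rho\,d\nu.
\]
Let $\varphi\uparrow\Delta\1_{\mathcal O}$. On the left, $\mathbf s\in\mathcal O$ by (a). On the right, $\mathcal O$ and $\{0\in\conv\bu\}$ differ by a $\nu$-null set. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

By Lemma~\ref{l:ball} and Proposition~\ref{prop:product} with $\theta=4\eps$,
\[
\P[\mathcal N_\eps]=e^{O(\eps)}\,\eps^{d+2}\int\big|\{(\beta,\tau)\in B(4)\times[-2,2]:V_\eps\text{ is disconnected}\}\big|\,\Lambda(d\Sigma).
\]
By Lemmas~\ref{l:regular} and \ref{l:fixed}, the integral tends to $\frac\omega{2d(d+2)}\Lambda[n(\Sigma)=d]$. Lemma~\ref{l:count} now gives \eqref{eq:kappa}. The limit is finite because $\Lambda$ is finite, and positive because $\rho>0$.\qed

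\section{Vacant set of Brownian interlacements}\label{sec:BI}

In this section we apply the above to the vacant set $\mathcal V^\alpha$ of Brownian interlacements at level $\alpha>0$ with radius $1$. Other radii follow by scaling. Put
\[
\lambda=\alpha\,\mathrm{cap}(B(1))=2\alpha\pi^{d/2}/\Gamma(\tfrac{d-2}2).
\]
We need only the local description of the model (see \cite{Sz} and \cite[Section 1]{MS}). For $r\geq2$, the set $\mathcal V^\alpha\cap B(r-1)$ has the law of $\mathcal V_K\cap B(r-1)$, where $K$ is Poisson with mean $\lambda r^{d-2}$ and the starting points are independent and uniform on $\partial B(r)$. The events $\mathcal N_\eps(x)$ now refer to $\mathcal V^\alpha$.

\subsection{Microscopic uniqueness}

For $\bu\in\Sph^d$, define
\[
\rho^\alpha(\bu)=e^{-\lambda}\sum_\pi\big((d-2)\lambda\big)^{|\pi|}\prod_{(i,j)\text{ link}}\frac2{\|u_i-u_j\|^d},
\]
where $\pi$ now runs over the partitions of $\{1,\ldots,d\}$ into an unordered collection of non-empty ordered lists.

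\begin{theorem}\label{thm:BI}
If $\|x_j-x_{j'}\|>6$ for $j\neq j'$, then $\mathbb P\big[\bigcap_{j=1}^J\mathcal N_\eps(x_j)\big]\leq(C(d)\eps^{d+2})^J$ for all $\alpha>0$ and $\eps\in(0,1)$. Moreover, $\eps^{-(d+2)}\mathbb P[\mathcal N_\eps]$ converges to the right side of \eqref{eq:kappa} with $\rho^\alpha$ in place of $\rho$. For $d=3$ the limit is \eqref{intro:d3}.
\end{theorem}

\begin{proof}
The bound follows from Theorem~\ref{thm:upper} by taking $r$ large. For the limit take $r=2$. Since Theorem~\ref{thm:upper} is uniform, we may average \eqref{eq:kappa} over $K$ and the starting points. The mean of $H(y_k,u)$ is $2^{2-d}$, and
\[
\mathbb E\big[K(K-1)\cdots(K-j+1)(1-2^{2-d})^{K-j}\big]=(2^{d-2}\lambda)^je^{-\lambda}.
\]
So the mean of \eqref{eq:rho} is $\rho^\alpha$.

Let $d=3$, and let $A,B,C$ be the angles of the triangle $\bu$. Its sides are $2\sin A$, $2\sin B$, $2\sin C$, and $\Delta=4\sin A\sin B\sin C$. The image of $\nu$ is $64\pi^2\,dA\,dB$, and up to a null set, $0\in\conv\bu$ means that the triangle is acute. By symmetry, the limit equals $\frac8{45}e^{-\lambda}\big(\frac38\lambda I_1+\frac32\lambda^2I_2+\lambda^3I_3\big)$, where $I_1,I_2,I_3$ are the integrals over acute triangles, with respect to $dA\,dB$, of
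\[
\frac{\sin^2A}{\sin B\sin C},\qquad\frac{\sin^2B\sin^2C}{\sin A},\qquad\sin^2A\sin^2B\sin^2C.
\]
For fixed $A\in(0,\frac\pi2)$, integration over $B\in(\frac\pi2-A,\frac\pi2)$ gives
\begin{gather*}
\int\frac{\sin A}{\sin B\sin C}\,dB=-2\log\cos A,\\
\int\sin^2B\sin^2C\,dB=\tfrac18\big(A(1+2\cos^2A)+5\sin A\cos A\big).
\end{gather*}
As $\int_0^{\pi/2}\frac A{\sin A}\,dA=2\mathrm G$, we find $I_1=2$, $I_2=\frac38(2\mathrm G+1)$ and $I_3=\frac3{256}(\pi^2+16)$. This gives \eqref{intro:d3}.
\end{proof}

\subsection{Moments of the number of components}

\begin{theorem}\label{thm:moments}
Let $\alpha>0$ and $0<r<R$. The number of components of $\mathcal V^\alpha\cap\{r\leq\|x\|\leq R\}$ that meet both boundary spheres has finite moments of all orders $p<\frac{d+2}{d-1}$. The number of all components of $\mathcal V^\alpha$ that meet $B(R)$ has finite moments of all orders $p<\frac{d+2}d$.
\end{theorem}

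\begin{proof}
In the first case let $Z=\partial B(\frac{r+R}2)$ and $D=d-1$. In the second let $Z=B(R)$ and $D=d$. Every component to be counted meets $Z$. Call a closed dyadic cube \emph{bad} if the part of $\mathcal V^\alpha$ in its circumscribed ball is disconnected. Fix $j_0$ so large that for cubes of side at most $2^{-j_0}$ that meet $Z$, these balls have radius less than $1$ and, in the first case, lie in the annulus.

For $j\geq j_0$, at most $C2^{jD}$ cubes of side $2^{-j}$ meet $Z$. Let $n_j$ be the number of bad ones among them. By Theorem~\ref{thm:BI} and Minkowski's inequality,
\[
\|n_j\|_{L^p}\leq C\,2^{jD}\,2^{-j(d+2)/p},\qquad p\geq1.
\]
So $\sum_jn_j\in L^p$ for $1\leq p<(d+2)/D$. In particular, this sum is almost surely finite. Start from the cubes of side $2^{-j_0}$ that meet $Z$, and keep subdividing the bad ones that meet $Z$. We end with a cover of $Z$ by at most $C+2^d\sum_jn_j$ cubes that are not bad. Each of them meets at most one component, and the theorem follows.
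\end{proof}

\begin{thebibliography}{99}
\bibitem{BA} O. Bobrowski and R. J. Adler. Distance functions, critical points, and the topology of random \v Cech complexes. \emph{Homology Homotopy Appl.} 16 (2014), 311--344.
\bibitem{ES} H. Edelsbrunner and R. Seidel. Voronoi diagrams and arrangements. \emph{Discrete Comput. Geom.} 1 (1986), 25--44.
\bibitem{G1} T. Guillaume. The inradius law for the cavities of planar Brownian motion, with applications to the Wiener sausage. arXiv:2606.11248.
\bibitem{G2} T. Guillaume. Splitting of cavities and outer holes of the planar Wiener sausage. arXiv:2611.14500.
\bibitem{KP} R. S. Kulkarni and U. Pinkall. A canonical metric for M\"obius structures and its applications. \emph{Math. Z.} 216 (1994), 89--129.
\bibitem{Li} X. Li. Percolative properties of Brownian interlacements and its vacant set. \emph{J. Theoret. Probab.} 33 (2020), 1855--1893.
\bibitem{Miles} R. E. Miles. Isotropic random simplices. \emph{Adv. in Appl. Probab.} 3 (1971), 353--382.
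\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.
\bibitem{MS} Y. Mu and A. Sapozhnikov. On questions of uniqueness for the vacant set of Wiener sausages and Brownian interlacements. \emph{Probab. Theory Related Fields} 190 (2024), 703--751. Theorem numbers refer to arXiv:2304.09153.
\bibitem{RSM} J. Rataj, E. Spodarev and D. Meschenmoser. Approximations of the Wiener sausage and its curvature measures. \emph{Ann. Appl. Probab.} 19 (2009), 1840--1859.
\bibitem{Sz} A.-S. Sznitman. On scaling limits and Brownian interlacements. \emph{Bull. Braz. Math. Soc.} 44 (2013), 555--592.
\bibitem{Yor} M. Yor. \`A propos de l'inverse du mouvement brownien dans $\R^n$ ($n\geq3$). \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 21 (1985), 27--38.
\end{thebibliography}

\end{document}
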